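\documentclass[11pt]{article}
\usepackage[sc]{mathpazo}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[authoryear,square]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}

\newcommand{\ch}{\textsc{Consensus-Halving}}
\newcommand{\tucker}{\textsc{2D-Tucker}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\pool}{pool}
\DeclareMathOperator{\sgn}{sgn}

\title{Consensus-Halving with Two Blocks:\\ A Short Proof of PPA-Hardness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $\eps$-\emph{Consensus-Halving} problem asks us to split an interval into two parts, using at most $n$ cuts, so that each of $n$ agents values the parts equally up to $\eps$. \citet{FHSZ20} proved that it is PPA-hard for inverse-polynomial $\eps$, even if every valuation is uniform on at most \emph{two blocks}. We give a short proof of this theorem. It uses a single gate, built from a single type of agent, and it needs no arithmetic circuits, no bit extraction and no high-dimensional version of Tucker's lemma. The only result that we import is the PPA-hardness of the two-dimensional Tucker problem. The proof also gives more: two blocks suffice for hardness with the \emph{constant} $\eps=1/128$.
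\end{abstract}

\section{Introduction}

A basic task in \emph{fair division} is to split a resource into two parts that everyone considers equally valuable. If the resource is an interval and there are $n$ agents, then $n$ cuts are always enough \citep{HR65,SS03}. Finding such cuts, up to an error of $\eps$ for each agent, is the \emph{$\eps$-Consensus-Halving problem}. It belongs to the class PPA of \citet{Pap94} (see \citep{FFGZ18}), and \citet{FG18,FG19} showed that it is PPA-complete, first for inverse-exponential and then for inverse-polynomial $\eps$.

\citet{FHSZ20} simplified that proof considerably, and showed that hardness persists when each agent spreads her value uniformly over at most two intervals. Their reduction still has several layers. It relies on the hardness of a high-dimensional Tucker problem, builds approximate arithmetic out of agents, uses the arithmetic to perturb a point and extract its bits, and only then evaluates a Boolean circuit. How much of this does the theorem require?

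\subsection{Our Results}

\begin{itemize}
\item[$\blacktriangleright$] We give a self-contained reduction from two-dimensional Tucker to $\eps$-Consensus-Halving with two-block uniform valuations. The construction and its analysis occupy Sections~\ref{sec:gate}--\ref{sec:correctness}.

\item[$\blacktriangleright$] The reduction works for $\eps=1/128$, and hence for every smaller $\eps$. It therefore proves the main theorem of \citet{FHSZ20} in full. To our knowledge, hardness for two blocks and constant $\eps$ is new.
\end{itemize}

\subsection{Discussion and Related Work}\label{sec:related}

Two later reductions achieve a constant $\eps$. \citet{DFHM22} proved PPA-hardness for every $\eps<1/5$ with three-block uniform valuations. Very recently, \citet{LXY26} reached every $\eps<1/3$ with four-block uniform valuations, and showed that the problem lies in PPAD for $\eps=1/3$. These constants are much better than ours, but neither result covers two blocks. Both reductions start from a high-dimensional problem called \textsc{StrongTucker}, whose hardness is proved separately in \citep{DFHM22}.

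Our proof borrows from this line of work. The plan of running many copies of a circuit, averaging their outputs with feedback agents, and neutralizing stray cuts with the boundary condition is due to \citet{FG18,FG19}. From \citet{FHSZ20} we take the encoding of values as signed lengths, the use of sign symmetry, and the idea behind their addition gate: copy the inputs next to each other, balance them against a longer block, and read the middle of that block. From \citet{DFHM22} we take the idea that the copies read bits directly from interleaved intervals, with numbers written in unary, and the replacement of Tucker labels by sign vectors. These two ideas are also used in \citep{LXY26}.

We encode grid points by the reflected ternary Gray code \citep[Section~7.2.1.1]{Knuth11}. This is a closed form of the repeated folding known as \emph{snake embedding}, which was introduced by \citet{CDT09} and applied to Tucker's lemma in \citep{DFK17,FG19,DFHM22}. Finally, it is classical that minority gates compute all self-dual Boolean functions \citep{Post41}. What we add is the two-block minority gate of Section~\ref{sec:gate}, and the way in which Sections~\ref{sec:encoding} and~\ref{sec:correctness} make the cuts follow the Gray code.

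\section{Preliminaries}

\begin{definition}[$\eps$-\ch]
The input consists of $n$ probability measures $\mu_1,\dots,\mu_n$ on an interval, given by piecewise constant densities with rational breakpoints and heights. A solution cuts the interval in at most $n$ places and labels each piece $+1$ or $-1$, so that the resulting parts $I^+$ and $I^-$ satisfy $|\mu_i(I^+)-\mu_i(I^-)|\le\eps$ for every $i$.
\end{definition}

\noindent We allow any interval as the domain, since it can be rescaled to $[0,1]$. After discarding useless cuts, a cut is just a point where the label changes. An interval \emph{contains} a cut if the cut lies in its interior. An interval that contains no cut is \emph{uncut}, and has a single label. The \emph{signed length} of a set $X$ is
\[
\sigma(X)=|X\cap I^+|-|X\cap I^-|,
\]
where $|\cdot|$ denotes length.

\begin{definition}[\textsc{Two-block uniform valuations}]
A valuation is \emph{two-block uniform} if it is the uniform distribution on a union $X$ of at most two intervals, called its \emph{support}.
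\end{definition}

\noindent An agent with support $X$ is thus satisfied exactly when $|\sigma(X)|\le\eps|X|$.

\subsection{Two-dimensional Tucker}\label{sec:tucker}

PPA consists of the total search problems that reduce to the following task: given a succinctly described graph of maximum degree two and one of its leaves, find another leaf. We need only one fact about this class. Call two grid points \emph{adjacent} if their $\ell_\infty$-distance is at most $1$.

\begin{definition}[\tucker]
The input is an integer $g$ in binary and a Boolean circuit computing $\lambda:[g]^2\to\{\pm1,\pm2\}$, such that $\lambda(g+1-i,g+1-j)=-\lambda(i,j)$ for every $(i,j)$ on the boundary of the grid. A solution is a pair of adjacent points $z,z'$ with $\lambda(z)=-\lambda(z')$.
\end{definition}

\begin{theorem}[\citealp{ABB20}]\label{thm:tucker}
\tucker\ is \textup{PPA}-complete.
\end{theorem}

\noindent By padding, we may assume that the grid is $\{-M,\dots,M\}^2$ with $M=(3^m-1)/2$ and $m=O(\log g)$, so that the boundary condition reads
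\begin{equation}\label{eq:boundary}
\lambda(-z)=-\lambda(z)\qquad\text{whenever }\|z\|_\infty=M.
\end{equation}
Indeed, if $g$ is odd, center the grid at the origin. If $g$ is even, index its rows and columns by $\pm1,\dots,\pm g/2$ and insert a row and a column with index $0$. Here $(0,j)$ copies the label of $(\sgn j,j)$, the point $(i,0)$ copies $(i,\sgn i)$, and the origin copies $(1,1)$. Then enlarge the grid symmetrically to side $3^m$, letting each new point copy the nearest old point. Both copying maps preserve adjacency and send antipodal boundary pairs to antipodal boundary pairs. So they preserve the boundary condition and send solutions to solutions.

\section{Two blocks suffice for PPA-hardness}

This section proves our main theorem.

\begin{theorem}\label{thm:main}
$\eps$-\ch\ with two-block uniform valuations is \textup{PPA}-hard for $\eps=1/128$. In particular, it is \textup{PPA}-hard for inverse-polynomial $\eps$.
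\end{theorem}

\noindent The copying argument of \citep{FFGZ18,FHSZ20} extends this to a larger number of cuts.

\begin{corollary}
For every constant $\delta>0$, Theorem~\ref{thm:main} holds even if $n+n^{1-\delta}$ cuts are allowed.
\end{corollary}

\begin{proof}
Given an instance with $n_0\ge2$ agents, place $q=n_0^{\lceil1/\delta\rceil}$ copies of it side by side. For $n=qn_0$ we have $n^\delta>n_0$, so $n+n^{1-\delta}<q(n_0+1)$. Hence some copy contains at most $n_0$ cuts.
\end{proof}

\noindent From now on $\eps=1/128$.

\subsection{Overview of the reduction}

The proof has two parts. Call a function $F$ \emph{odd} if $F(-s)=-F(s)$ for all $s$.

\paragraph{Simulating an odd function.} In Sections~\ref{sec:gate} and~\ref{sec:simulators} we turn any circuit for an odd function $F:\{\pm1\}^L\to\{\pm1\}^N$ into a two-block instance. Several copies of the circuit read their inputs from a common region. In every solution, this region contains at most $N$ cuts, and every output of $F$ takes both signs on the strings that are read.

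\paragraph{Choosing the function.} In Sections~\ref{sec:encoding} and~\ref{sec:correctness} we let a string encode a point of the Tucker grid, with $m$ ternary digits per coordinate, and we take $N=2m$. Two outputs of $F$ report the label of the point. Each of the other $2m-2$ outputs links a digit to the next one and uses up a cut. The links force all the strings that are read to encode adjacent points. Since both label outputs take both signs, two of these points have opposite labels.

\subsection{Simplifications compared to earlier proofs}

\paragraph{No high-dimensional Tucker problem.} The proofs in \citep{FG19,FHSZ20,DFHM22,LXY26} all depend on a separate snake-embedding reduction, which must produce a labeling of a high-dimensional grid that is antipodal on the boundary and has no spurious solutions. Here the folding is a one-line recursion, and its analysis consists of three short claims.

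\paragraph{No arithmetic.} The proof in \citep{FHSZ20} implements constants, negation, addition, multiplication by an integer and Boolean operations, and follows the errors through displacement, bit extraction, simulation and output. We have one gate, whose output is an exact bit, and nothing is displaced or extracted. A copy of the circuit can fail for only one reason: an extra cut falls into it.

\paragraph{No constants.} Our gate treats the two labels symmetrically. We need neither a region that creates constants, as in \citep{FHSZ20}, nor the parity of the number of cuts between gates, as in \citep{LXY26}. Solutions with and without stray cuts are handled by the same lemma.

\subsection{The Minority Gate}\label{sec:gate}

We build the instance from left to right, using one operation.

\paragraph{Pooling.} Let $I_1,\dots,I_q$ be intervals in the part of the domain built so far, with repetitions allowed. Append consecutive new intervals $J_1,\dots,J_q$ with $|J_i|=2|I_i|$. For each $i$, add an agent with support $I_i\cup J_i$, and call $J_i$ her \emph{private interval}. We write $\pool(I_1,\dots,I_q)$ for the interval $J_1\cup\dots\cup J_q$.

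\begin{lemma}\label{lem:pool}
In every solution, each private interval contains a cut, and
\[
\Big|\sigma\big(\pool(I_1,\dots,I_q)\big)+\sum_i\sigma(I_i)\Big|\le3\eps\sum_i|I_i|.
\]
\end{lemma}

\begin{proof}
The $i$th agent requires $|\sigma(J_i)+\sigma(I_i)|\le3\eps|I_i|$. If $J_i$ were uncut, the left side would be at least $|J_i|-|I_i|=|I_i|$, which is too large. Summing over $i$ gives the inequality.
\end{proof}

\paragraph{The gate.} A \emph{wire} is an interval of length $1$. The \emph{minority} of $w_1,w_2,w_3\in\{\pm1\}$ is $-\sgn(w_1+w_2+w_3)$. The gate with input wires $W_1,W_2,W_3$ consists of
\[
A=\pool(W_1,W_2,W_3),\qquad B=\pool(A,A),\qquad C=\pool(B).
\]
These intervals have lengths $6$, $24$ and $48$. Note that $C$ is a single private interval. We call it the \emph{last interval} of the gate. The \emph{output wire} is the wire centered at the midpoint of $C$.

\begin{lemma}\label{lem:gate}
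Consider a solution in which $W_1,W_2,W_3$ are uncut and $C$ contains exactly one cut. Then the output wire is uncut, and its label is the minority of the labels of $W_1,W_2,W_3$.
\end{lemma}

\begin{proof}
Let $w\in\{\pm1,\pm3\}$ be the sum of the three labels. By Lemma~\ref{lem:pool},
\[
|\sigma(A)+w|\le9\eps,\qquad|\sigma(B)+2\sigma(A)|\le36\eps,\qquad|\sigma(C)+\sigma(B)|\le72\eps.
\]
Hence $|\sigma(C)+2w|\le(72+36+2\cdot9)\eps<1$. So $\sigma(C)$ has the sign of $-w$, and $|\sigma(C)|>1$. The only cut in $C$ lies at distance $|\sigma(C)|/2>1/2$ from the midpoint. The output wire is therefore inside the longer of the two pieces of $C$, whose label is the sign of $\sigma(C)$.
\end{proof}

\subsection{Circuit-Simulators}\label{sec:simulators}

Let $F:\{\pm1\}^L\to\{\pm1\}^N$ be an odd function given by a Boolean circuit, where $+1$ means true. We first rewrite the circuit with minority gates only. Express it with NOR gates and no constants, and replace each $\mathrm{NOR}(a,b)$ by the minority of $a$, $b$ and the first input bit $s_1$. The new circuit agrees with $F$ when $s_1=+1$. Both are odd, so they agree everywhere.

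The instance for $F$ has three components.

\begin{itemize}
\item[-] \textbf{Input region.} The domain begins with $L$ consecutive intervals, called \emph{sites}, one for each input bit. Each site is a union of $3N$ consecutive wires.

\item[-] \textbf{Simulators.} We build $3N$ copies of the minority circuit, gate by gate in topological order. The inputs of the $j$th copy, or \emph{simulator}, are the $j$th wires of the $L$ sites. Let $O_1^j,\dots,O_N^j$ be its output wires.

\item[-] \textbf{Feedback agents.} For each $i\in[N]$ we build $D_i=\pool(O_i^1,\dots,O_i^{3N})$, an interval of length $6N$, and add one \emph{feedback agent} with support $D_i$.
\end{itemize}

\noindent The construction takes polynomial time, and all valuations are two-block uniform.

Fix a solution. A simulator is \emph{good} if its input wires are uncut and the last interval of each of its gates contains exactly one cut. The labels of the input wires of a good simulator form a string in $\{\pm1\}^L$. Let $S$ be the set of these strings, which we can compute from the solution in polynomial time. Note that if a site is uncut, then the corresponding bit of every string in $S$ equals the label of that site.

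\begin{lemma}\label{lem:simulation}
The input region contains at most $N$ cuts, and each of the $N$ outputs of $F$ takes both signs on $S$.
\end{lemma}

\begin{proof}
Mark one cut in each private interval, using Lemma~\ref{lem:pool}. Every agent other than the $N$ feedback agents has a private interval, and these intervals do not overlap one another or the input region. So at most $N$ cuts are unmarked, and they include all the cuts in the input region.

A simulator that is not good has an unmarked cut in one of its input wires or last intervals. These do not overlap for different simulators, so at most $N$ simulators are not good, and at least $2N$ are good. By Lemma~\ref{lem:gate} and induction over the gates, a good simulator $j$ with input string $s$ has $\sigma(O_i^j)=F_i(s)$.

If $F_i$ were constant on $S$, we would thus have $|\sum_j\sigma(O_i^j)|\ge2N-N=N$. But Lemma~\ref{lem:pool} and the $i$th feedback agent give
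\[
\Big|\sum_j\sigma(O_i^j)\Big|\le|\sigma(D_i)|+9N\eps\le15N\eps<N.\qedhere
\]
\end{proof}

\subsection{Encoding the Tucker Instance}\label{sec:encoding}

Let $\lambda$ be a \tucker\ instance on $\{-M,\dots,M\}^2$, where $M=(3^m-1)/2$. We define an odd function $F$ with $N=2m$ outputs. Below, $c$ always denotes a sign in $\{\pm1\}$.

\paragraph{The Gray code.} Assign a \emph{position} $p(u)\in\mathbb{Z}$ to each string $u$ of digits from $\{-1,0,1\}$. The empty string has position $0$, and for $u$ of length $\ell$,
\[
p(0,u)=-p(u),\qquad p(c,u)=c\cdot3^\ell+p(u).
\]
Let $h_\ell=(3^\ell-1)/2$. By induction, on strings of length $\ell$ the function $p$ is odd, $|p|\le h_\ell$, and $p(c,\dots,c)=c\,h_\ell$. Moreover, for every prefix $u$ and any number $\ell\ge0$ of trailing digits,
\begin{equation}\label{eq:gray}
\big|\,p(u,0,-c,\dots,-c)-p(u,c,-c,\dots,-c)\,\big|=1.
\end{equation}
Indeed, for empty $u$ the two positions are $c\,h_\ell$ and $c(3^\ell-h_\ell)=c(h_\ell+1)$, and prepending a digit applies the same reflection or translation to both.

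\paragraph{The inputs of $F$.} An input string consists of a \emph{reference bit} $r$, followed by $2m$ \emph{rows} of $31$ bits each. Denote the row sums by $x_1,\dots,x_m,y_1,\dots,y_m$. Each row sum $x$ is an odd integer in $[-31,31]$, and we give it a \emph{digit} $d(x)$ and a \emph{target} $t(x)$:
\begin{center}
\begin{tabular}{ccccccc}
\toprule
$x$ & $[-31,-21]$ & $[-19,-11]$ & $[-9,-1]$ & $[1,9]$ & $[11,19]$ & $[21,31]$\\
\midrule
$d(x)$ & $-1$ & $-1$ & $0$ & $0$ & $+1$ & $+1$\\
$t(x)$ & $-30$ & $+30$ & $+30$ & $-30$ & $-30$ & $+30$\\
\bottomrule
\end{tabular}
\end{center}
The table is chosen so that the target is constant near $\pm10$, where the digit changes. The string encodes the grid point
\[
z=\big(\,p(d(x_1),\dots,d(x_m)),\ p(d(y_1),\dots,d(y_m))\,\big).
\]

\paragraph{The outputs of $F$.} Write the Tucker labels as sign vectors: let $\Lambda(z)=(c,c)$ if $\lambda(z)=c$, and $\Lambda(z)=(c,-c)$ if $\lambda(z)=2c$. The outputs of $F$ are
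\begin{itemize}
\item[-] the $2m-2$ \emph{links} $\sgn(x_{k+1}-t(x_k))$ and $\sgn(y_{k+1}-t(y_k))$, for $1\le k<m$;
\item[-] the two \emph{label outputs}, which are the coordinates of $r\cdot\Lambda(rz)$.
\end{itemize}
The links are never zero, as no row sum equals $\pm30$. Negating the input negates $r$ and all row sums, digits and targets. Hence it negates $z$, fixes $rz$, and negates every output. So $F$ is odd. A circuit for $F$ can be built from the circuit for $\lambda$ in polynomial time.

\subsection{Proof of Correctness}\label{sec:correctness}

Apply Section~\ref{sec:simulators} to this $F$, fix a solution, and let $S$ be the resulting set of strings. We view $r$, $x_k$, $y_k$ and $z$ as functions on $S$, and identify each row with the interval formed by its $31$ sites. Everything that we prove for the $x_k$ holds for the $y_k$ as well.

\begin{claim}\label{clm:cuts}
Each row sum varies by at most $6$ on $S$. If $r$ is not constant on $S$, then for some sign $c$, one of $x_1$ and $y_1$ equals $31c$ throughout $S$.
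\end{claim}

\begin{proof}
An uncut row with label $c$ has sum $31c$ throughout $S$. If this happened to $x_{k+1}$, the link $\sgn(x_{k+1}-t(x_k))$ would always be $c$, contrary to Lemma~\ref{lem:simulation}. So each of the $2m-2$ rows other than those of $x_1$ and $y_1$ contains a cut. By Lemma~\ref{lem:simulation}, the input region contains at most two further cuts.

Thus a row contains at most three cuts, so at most three of its bits vary on $S$, and its sum varies by at most $6$. If $r$ is not constant, its site contains one of the two further cuts. Then the row of $x_1$ or the row of $y_1$ is uncut.
\end{proof}

\begin{claim}\label{clm:lock}
If $t(x_k)=30c$ throughout $S$, then $d(x_{k+1})=\dots=d(x_m)=c$ throughout $S$.
\end{claim}

\begin{proof}
We may assume $k<m$. The link $\sgn(x_{k+1}-30c)$ takes the value $c$ on some string of $S$, and there $x_{k+1}=31c$. By Claim~\ref{clm:cuts}, $c\,x_{k+1}\ge25$ throughout $S$. So $d(x_{k+1})=c$ and $t(x_{k+1})=30c$ throughout $S$, and we repeat the argument with $k+1$.
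\end{proof}

\begin{claim}\label{clm:adjacent}
The points $z$ encoded by the strings in $S$ are pairwise adjacent.
\end{claim}

\begin{proof}
Take two strings in $S$ whose points differ in the first coordinate, and let $k$ be the first index at which their digits $d(x_k)$ differ. Their values of $x_k$ differ by at most $6$. So for some sign $c$, the two digits are $0$ and $c$, and $10c$ lies between the two values. By Claim~\ref{clm:cuts}, all values of $x_k$ on $S$ are then within $6$ of $10c$, and hence $t(x_k)=-30c$ throughout $S$. By Claim~\ref{clm:lock}, all later digits of both strings equal $-c$. By \eqref{eq:gray}, the first coordinates differ by exactly $1$. The second coordinate is treated in the same way.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We claim that there is a fixed sign $\rho$ such that the label outputs equal $\rho\cdot\Lambda(\rho z)$ throughout $S$. If $r$ is constant on $S$, take $\rho=r$. Otherwise, by Claim~\ref{clm:cuts} and symmetry, we may assume that $x_1=31c$ throughout $S$. Then $d(x_1)=c$ and $t(x_1)=30c$, so all digits $d(x_k)$ equal $c$ by Claim~\ref{clm:lock}. The first coordinate of $z$ is therefore always $cM$. By \eqref{eq:boundary} we get $r\cdot\Lambda(rz)=\Lambda(z)$, and we take $\rho=1$.

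Let $Z$ be the set of points $\rho z$ obtained from the strings in $S$. These points are pairwise adjacent by Claim~\ref{clm:adjacent}, and both coordinates of $\Lambda$ take both signs on $Z$ by Lemma~\ref{lem:simulation}. Suppose that no two points of $Z$ have opposite labels. Then $\Lambda(Z)\subseteq\{(c,c),(c',-c')\}$ for some signs $c,c'$. These two vectors agree in one coordinate, which is a contradiction.

So $Z$ contains a solution of the \tucker\ instance. Since $|Z|\le3N$, we find it in polynomial time by trying all pairs. The theorem now follows from Theorem~\ref{thm:tucker}.
\end{proof}

\section{Future directions}

We have not tried to optimize the constant $1/128$. By \citep{LXY26}, it cannot be raised to $1/3$ unless $\mathrm{PPA}=\mathrm{PPAD}$, and it would be interesting to determine the threshold for two blocks. Our proof also leaves untouched the question of \citet{FHSZ20} about single-block valuations, since a pooling agent needs one block to read a value and another to write it.

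\end{document}
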